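\documentclass[10pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}
\title{A positive calculus for branched spines of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two branched standard spines of a compact $3$-manifold,
each with at least two vertices, can be transformed into the same branched
spine by positive branched $2\to 3$-moves alone. No bubble-move, lune-move or
inverse move is needed. The result also holds without branchings, where it
proves a conjecture of Burton and He.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The calculus of Matveev and Piergallini describes $3$-manifolds by a single
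local operation: two standard spines of a manifold, each with at least two
vertices, are related by $2\to3$-moves and their inverses. Matters are less
simple for the branched spines of Benedetti and Petronio \cite{BP}. A
branching orders the vertices of each tetrahedron of the dual triangulation,
as many state-sum invariants require. It always extends across a
$2\to 3$-move, but it can forbid the inverse move.

Costantino \cite[Theorem 3.1]{Co} proved that two branched standard spines of
an oriented manifold are related by branched $2\to3$-moves, lune-moves,
bubble-moves and their inverses. Benedetti \cite{Be} then showed that the
bubble-moves can be dropped. More recently Garoufalidis, Kashaev and Suzuki
\cite{GKS}, building on \cite{MST}, gave a calculus for closed manifolds that
uses lune-moves and a single branched type of $2\to3$-move. All these calculi
contain lune-moves, and they mix the moves with their inverses.

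The order of the moves has been studied for spines without a branching. Call a
move {\it positive} if it increases the number of vertices. Makovetskii
\cite{Mak} showed that two spines can be made equal by positive $2\to3$-moves
and positive lune-moves (see also \cite{Am}). Burton and He \cite{BH} showed
that one can use only $2\to3$-moves on the first spine and only lune-moves on
the second. They conjectured that positive $2\to3$-moves suffice on both.

In the present paper we show that {\it any two branched standard spines of a
compact connected $3$-manifold, each with at least two vertices, can be made
equal by positive branched $2\to3$-moves} (Theorem \ref{main}). This removes
the lune-moves from Benedetti's theorem. It also shows that the connecting
sequence can consist of one ascent followed by one descent. The proof applies
to unbranched spines too, and so establishes the conjecture of Burton and He.

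The only external result we use is the Matveev--Piergallini theorem, but
several ideas come from earlier work. Postponing inverse moves at the price of
extra lunes is the theme of \cite{Mak,Am,BH}. The reduction to two branchings
of one spine is that of \cite{Co}. To compare them we use, as in \cite{Be},
vertices of the dual triangulation that are maximal for both branchings, and
we reverse one region at a time. The main new point is Proposition
\ref{absorb}: the extra lunes, which we arrange along a single arc, can all be
absorbed by positive $2\to3$-moves.

The hypothesis on the vertices is necessary, since neither a $2\to3$-move nor
its inverse applies to a spine with one vertex. We allow all the branched
versions of the $2\to 3$-move, both sliding and bumping, and we give no bound
on the number of moves.

\section{Preliminaries}

In this section we fix the notation and prove three lemmas on $2\to3$-moves.
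Throughout, $M$ is a compact connected $3$-manifold, not necessarily
orientable. If $M$ is closed we remove an open ball from it. A {\it spine} is
always a standard spine of $M$, considered up to isotopy. Thus its singular
set is a connected $4$-valent graph, its regions are open discs, and it is
dual to an ideal triangulation of $M$. A {\it loop} is an edge whose endpoints
coincide.

We denote by $\partial E$ the abstract boundary circle of a region $E$. It
maps to the singular set, in general not injectively. The points of
$\partial E$ lying over vertices are the {\it corners} of $E$. There are six
corners at each vertex, and three germs of regions, or {\it sheets}, along
each edge. A {\it triangle} is a region with exactly three corners, lying at
three distinct vertices.

To describe a spine $P$ inside a ball $B$, we name by letters the components
of $B\setminus P$, which we call {\it chambers}. A sheet, an edge or a vertex
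is named by the chambers it touches. For instance, the vertex $abcd$ has
half-edges $abc,abd,acd,bcd$ and corners $ab,ac,ad,bc,bd,cd$. Dually, the
letters are the vertices of the tetrahedra. These names are local: objects
with different names may belong to the same edge or region of $P$.

\begin{defi}[Branching]
Given a co-orientation of each region of $P$, write $a<b$ when the sheet $ab$
points from $a$ to $b$. The co-orientations form a {\it branching} if the
three letters of an edge are never cyclically ordered. Equivalently, the four
letters of each vertex are totally ordered.
\end{defi}

When $M$ is oriented this is the notion used in \cite{Co}.

Let $abc$ be an edge that is not a loop, with endpoints $abcd$ and $abce$. The
{\it $2\to3$-move along $abc$} replaces these two vertices by $abde$, $acde$
and $bcde$. They are joined by three new edges $ade$, $bde$, $cde$, the sides
of a new triangle $de$. The other six half-edges keep their names. The two
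corners $ab$ merge into one, and so do the two corners $ac$ and the two
corners $bc$. Each of the other six corners splits into two.

The move is {\it branched} if the old regions keep their co-orientations and
$de$ is co-oriented so that the five letters are totally ordered. Such a
choice always exists, because total orders on $abcd$ and $abce$ that agree on
$abc$ have a common extension. Conversely, any triangle can be removed by an
inverse move, which is branched if the letters of the edge it creates are not
cyclically ordered.

From now on the word {\it move} alone means a positive $2\to3$-move. We write
$P\leq Q$, and call $Q$ a {\it descendant} of $P$, if $Q$ is obtained from $P$
by a finite, possibly empty, sequence of moves. Two spines are
{\it equivalent} if they are related by moves and inverse moves. For branched
spines, both notions refer to branched moves.

\begin{teo}[Matveev--Piergallini]\label{MP}
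Any two unbranched spines of $M$ with at least two vertices are equivalent.
\end{teo}

See \cite{Ma,Pi}, and \cite{Am,RST} for detailed proofs for general $M$.

A {\it chord} is an arc $\alpha$ embedded in $P$ whose interior lies in a
region $E$ and whose ends lie in the interiors of edges. Its ends divide
$\partial E$ into two open arcs, the {\it flanks} of $\alpha$. Suppose that
$\alpha$ runs in the sheet $ab$ from the edge $abc$ to the edge $abd$. The
{\it lune along $\alpha$} pushes the chamber $c$ along $\alpha$ until it meets
$d$. It splits $E$ along $\alpha$, cuts the edges at the ends of $\alpha$, and
creates two vertices $abcd$, one on each side of $\alpha$. These are joined by
two new edges $acd$ and $bcd$, which bound a new bigon $cd$. The result is a
spine $P_\alpha$. The lune is {\it branched} if all the old sheets keep their
co-orientations and $cd$ is co-oriented so that $a,b,c,d$ are totally ordered.
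Again such a choice always exists.

\begin{rem}\label{local}
Twice we shall compare two sequences of moves and lunes performed in one ball
$B$. It is enough to check that they produce the same named vertices, joined
in the same way to each other and to $\partial B$. Indeed, the sheets in $B$
are discs and the chambers are balls. So the correspondence extends cell by
cell to a homeomorphism of $B$ fixing $\partial B$, which is isotopic to the
identity.
\end{rem}

A chord is {\it short} if it has a flank that contains exactly two corners and
whose closure embeds in $P$. The following identity is well known.

\begin{lem}\label{short}
Let $\alpha$ be a short chord cutting off the corners $ab$ of the vertices
$abcd$ and $abce$. The lune along $\alpha$ equals the move along $abc$
followed by the move along $cde$. If the lune is branched and $c,d,e$ are not
cyclically ordered by the sheets $cd$, $ce$ and the bigon $de$, then the two
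moves are branched.
\end{lem}

\begin{proof}
The first move creates $u=abde$, $acde$ and $bcde$. The second replaces the
last two by $u'=abde$, $abcd$ and $abce$, the vertices of a triangle $ab$. The
vertices $u$ and $u'$ are joined by $ade$ and $bde$. This is the result of the
lune, and the triangle is the part of the region cut off by $\alpha$. Under
the last hypothesis no three of the five letters are cyclically ordered, so
one total order induces all the co-orientations.
\end{proof}

\begin{lem}\label{double}
Let $t=abcd$ be a vertex whose corner $cd$ belongs to a triangle. Perform the
move along the side of the triangle not incident to $t$, and then the move
along its side $acd$. The second move creates vertices $abb'c$, $abb'd$ and
$bb'cd$, and splits the corner $ab$ of $t$ between the first two. In the
branched case, $b'c$ and $b'd$ are co-oriented like $bc$ and $bd$.
\end{lem}

\begin{proof}
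The other vertices of the triangle are $acde$ and $bcde$. The move along $cde$
creates a vertex $t'=abcd$, joined to $t$ by both $acd$ and $bcd$. In a
neighbourhood of the edge $acd$ we rename it $ab'cd$. Its sheets $b'c$ and
$b'd$ continue the sheets $bc$ and $bd$ of $t$ along the edge $bcd$. The move
along $acd$ then gives the stated vertices.
\end{proof}

The next lemma shortens an arc in the boundary of a region. Some care is
needed because the arc may visit a vertex several times, so that a move can
increase its length.

\begin{lem}\label{shorten}
Let $\sigma\subset\partial E$ be an oriented open arc whose initial and final
ends lie over interior points of edges $\varepsilon$ and $\varepsilon'$; the
two ends may coincide. Let its first corner be the corner $ab$ of $t=abcx$,
reached along $\varepsilon=abc$. Suppose that:
\begin{enumerate}
\item $\sigma$ does not run along the whole of $\varepsilon$ or of
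$\varepsilon'$ in any one sheet;
\item the corners $ac$ and $bc$ of $t$ are not in $\sigma$;
\item $\sigma$ has at least two corners, and $abx$ is not a loop.
\end{enumerate}
As long as $\sigma$ has more than one corner, perform the move along the edge
that follows its first corner. These moves are all possible, and the process
stops. At the end, the only corner of $\sigma$ is the corner $ab$ of a vertex
$abcx$ whose corner $cx$ belongs to the triangle created last.
\end{lem}

\begin{proof}
By (1), the edges $\varepsilon$ and $\varepsilon'$ survive the move along
$abx$. Let $v=abxy$ be the other endpoint of $abx$. After the move, the first
corner of $\sigma$ is at $abcy$, which takes over the role of $t$. Conditions
(1) and (2) persist. The half-edges $acy$ and $bcy$ are sides of the new
triangle, so $aby$ can be a loop only if it is $\varepsilon$. By (1) this does
not happen if $\sigma$ has a second corner. Hence the process can continue.

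Let $n(u)$ be the number of corners of $\sigma$ at a vertex $u$. Consider any
move after the first. The corner $cx$ of $t$ belongs to the previous triangle,
so none of the corners $ac,bc,cx$ of $t$ is in $\sigma$. Thus the corners
$ac,cx,cy$ of the new vertex $acxy$ are not in $\sigma$. Its corners
$ax,ay,xy$ are in $\sigma$ only if the corners of $v$ with the same names
were. Since the corner $ab$ of $v$ was in $\sigma$, we get $n(acxy)<n(v)$.
Likewise $n(bcxy)<n(v)$. Therefore the positive integer
$\sum_{u\neq t}3^{n(u)}$ decreases.
\end{proof}

\section{A positive calculus for branched spines of $3$-manifolds}

A branching never obstructs a positive move. The following theorem says that
these unobstructed moves are enough.

\begin{teo}\label{main}
Let $M$ be a compact connected $3$-manifold, with possibly empty boundary. Let
$P_1$ and $P_2$ be branched standard spines of $M$, each with at least two
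vertices. Then there is a branched standard spine of $M$ that is obtained, up
to isotopy, from each of $P_1$ and $P_2$ by a sequence of positive branched
$2\to3$-moves. The same statement holds for spines and moves without
branchings.
\end{teo}

The proof has four steps.
\begin{enumerate}
\item We encode certain sequences of lunes by an arc in the spine, and show
how to carry this arc along a sequence of moves.
\item We absorb these lunes by moves. It follows that equivalent spines have a
common descendant.
\item We show that two branchings of one spine are equivalent.
\item We combine these facts with Theorem \ref{MP}.
\end{enumerate}
All spines below have at least two vertices. Steps 1 and 2 are written for
branched spines, moves and lunes; when the co-orientation of a new region is
not specified, any allowed choice will do. Ignoring co-orientations gives the
unbranched version of these two steps.

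\medskip
{\bf Step 1.} We first define the arcs.

\begin{defi}
A {\it seam} in $P$ is either empty or an embedded arc $\Gamma$ formed by
finitely many consecutive chords, with an adjacent chamber chosen along each
chord. At the common end of two consecutive chords we require that they lie in
different sheets, and that the chosen chamber of both is the one between these
sheets.

The ends of the chords are the {\it marked points}. An edge is {\it free} if
it contains no marked point, and {\it movable} if it is free and not a loop.
\end{defi}

We use three operations on a pair $(P,\Gamma)$.

A {\it free move} is a move along a movable edge. It takes place away from
$\Gamma$, which remains a seam.

For a {\it push}, let $s$ be a segment of an edge that joins a marked point
$p$ to a vertex $v$ and contains no other marked point. Write $abc$ for the
edge and $v=abcz$, where $a$ is the chosen chamber at $p$. The one or two
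chords ending at $p$ lie in the sheets $ab$ and $ac$. Slide their ends along
$s$ and just past $v$, onto $abz$ and $acz$ respectively. Then attach to them
a small new chord from $abz$ to $acz$, cutting off the corner $az$, with
chosen chamber $a$. We say that $p$ has been pushed across $v$. The spine does
not change, and the old chords keep their names.

For the {\it contraction} of a chord $\alpha$ of $\Gamma$, let $\alpha$ run in
$ab$ from $abc$ to $abd$, with chosen chamber $a$. The chords adjacent to
$\alpha$, where they exist, lie in $ac$ and $ad$. Perform a lune along
$\alpha$, delete $\alpha$, and prolong the adjacent chords to one point of the
new edge $acd$. This gives a seam $\Gamma/\alpha$ in $P_\alpha$ with one chord
fewer. It is empty if $\Gamma=\alpha$.

\begin{defi}
A {\it closure} of $(P,\Gamma)$ is a spine obtained by contracting all the
chords of $\Gamma$, one at a time, in any order. It {\it starts with} the
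chord contracted first. The only closure of $(P,\emptyset)$ is $P$.
\end{defi}

\begin{lem}\label{carry}
Let $(P',\Gamma')$ be obtained from $(P,\Gamma)$ by a free move or a push. If
$Q$ is a closure of $(P,\Gamma)$ starting with $\alpha$, then some closure
$Q'$ of $(P',\Gamma')$ starting with $\alpha$ satisfies $Q\leq Q'$.
\end{lem}

\begin{proof}
The contractions take place in a small neighbourhood of $\Gamma$. A free move
therefore commutes with them, and it turns $Q$ into the required $Q'$.

For a push we use the notation above and induct on the number of chords. If
$p$ is not an end of $\alpha$, then $\alpha$ is disjoint from $s$, and the
push commutes with the contraction of $\alpha$. We conclude by applying the
inductive hypothesis to $(P_\alpha,\Gamma/\alpha)$.

Otherwise we may assume that $\alpha$ runs in $ab$ from $p$ to an edge $abd$.
Let $\alpha'$ be the new chord. We claim that two free moves turn
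$(P_\alpha,\Gamma/\alpha)$ into a pair obtained from $(P,\Gamma')$ by
contracting $\alpha$ and then $\alpha'$. By the case of free moves, this
proves the lemma.

We work in a ball $B$ around $\alpha\cup s$, with chambers $a,b,c,d,z$. The
spine $P_\alpha$ has three vertices in $B$: the vertex $v$, and two vertices
$u_+,u_-$ named $abcd$, where $u_+$ is joined to $v$ by a movable edge $abc$.
The move along this edge creates
\[ U_+=abdz,\qquad W_+=acdz,\qquad bcdz, \]
and totally orders the five letters. The edge $bcd$ now joins $bcdz$ to $u_-$
and is movable. The move along it replaces these two vertices by
\[ U_-=abdz,\qquad W_-=acdz,\qquad V=abcz. \]
We co-orient its triangle $az$ by the same total order. The five vertices are
joined by the following edges:
\[
\begin{array}{c|c|c|c|c|c}
U_+U_- & U_+W_+ & U_-W_- & W_+W_- & VU_- & VW_-\\ \hline
bdz & adz & adz & acd,\ cdz & abz & acz
\end{array}
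\]
The remaining half-edges go to $\partial B$. They are $abd$ at $U_\pm$
(inherited from $u_\pm$), $abz$ at $U_+$, $acz$ at $W_+$, and $abc$, $bcz$ at
$V$.

Now start from $(P,\Gamma')$ and call $V$ the vertex $v$. The chord $\alpha$
runs from $abz$ to $abd$. Its contraction creates $U_\pm$, joined by $bdz$ and
$adz$, with $U_-$ adjacent to $V$. The chord $\alpha'$ then runs from $adz$ to
$acz$ and cuts off the corners $az$ of $U_-$ and $V$. Its contraction creates
$W_\pm$ and gives exactly the edges listed above. We co-orient both bigons by
the same total order as before. In both constructions, what is left of the
seam in $B$ runs through the sheets $ac$ and $ad$ to one point of $acd$. The
claim follows from Remark \ref{local}.
\end{proof}

\medskip
{\bf Step 2.} The aim of this step is the following statement.

\begin{prop}\label{absorb}
If $Q$ is a closure of $(P,\Gamma)$, then $P$ and $Q$ have a common
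descendant.
\end{prop}

We shall make the starting chord short and contract it by Lemma \ref{short}.
Making it short may require pushes, which create new chords, so we need a
measure of progress.

A {\it mark} of a region $E$ is a point of $\partial E$ lying over a marked
point. Each marked point gives three marks. The {\it weight} of a chord is the
smaller of the numbers of marks in its two flanks. We call $(P,\Gamma)$
{\it roomy} if every vertex is incident to a movable edge, and {\it sparse} if
no edge contains two marked points. The three operations have the following
effects.

\begin{itemize}
\item A free move does not change the marks of the old regions or their cyclic
order, and its triangle has no marks. So it preserves weights and sparseness.
It also preserves roominess: the sides of the triangle are movable, and a
movable edge at a vertex not involved in the move stays movable.
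\item A contraction can only remove marks from the flanks of the other chords,
so it does not increase weights. It preserves sparseness. It preserves
roominess, because it cuts no free edge and the two new vertices are joined by
the movable edge $bcd$.
\item In a push, the marks over $p$ in $ab$ and $ac$ slide without passing
other marks, and the one in $bc$ disappears. New marks appear only next to the
three corners $az,bz,cz$ of $v$ that are not adjacent to $s$. We call these
the {\it receiving} corners. Each receives either one mark or the two ends of
the new chord. The new chord has weight $0$.
\end{itemize}

\begin{lem}\label{roomy}
Any pair can be made roomy by pushes and free moves.
\end{lem}

\begin{proof}
Let $v$ be a vertex with no movable edge. The singular set is connected and
has at least two vertices, so some edge $\varepsilon$ at $v$ is not a loop.
Push all the marked points of $\varepsilon$ across $v$. This affects only
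edges at $v$, so no movable edge is lost. Now perform the free move along
$\varepsilon$. The number of vertices with no movable edge has decreased.
\end{proof}

\begin{lem}\label{clean}
In a roomy pair, any push can be preceded by free moves so that its receiving
corners belong to three distinct regions created by these moves, and so that
the pair is roomy after the push.
\end{lem}

\begin{proof}
Let the point be pushed along $abc$ across $v=abcz$; here the chosen chamber
may be any of $a,b,c$. Some edge at $v$ is movable, say $acz$, with other
endpoint $aczy$. Perform the move along $acz$, and then the move along the
side $aby$ of its triangle. Both are free. The old half-edges $abc$ and $abz$
meet again at a vertex $abcz$, which we still call $v$. Its corner $cz$
belongs to a new triangle, and its other five corners belong to the same
regions as before. We say that $cz$ has been renewed along $acz$.

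Next renew $az$ along $acz$, and then $bz$ along $abz$. Each time the edge
used is movable, being a side of the triangle just created. Now $az,bz,cz$
belong to three distinct new regions, and $abz,acz,bcz$ are movable.

The far endpoints of $abz$ and $bcz$ are joined by the third side of the
triangle $bz$. The far endpoint of $acz$ was not involved in the last renewal,
so it is still incident to what was the third side of the triangle $az$. Thus
each of these three vertices has a movable edge not incident to $v$. The push
puts marked points on only two of $abz,acz,bcz$, so the pair stays roomy.
\end{proof}

To {\it spread} a roomy pair, we push each of its original marked points once
as in Lemma \ref{clean}, always choosing one that is next to a vertex. The
result is roomy and sparse. No weight has increased, and all the new chords
have weight $0$. Moreover, each edge containing a marked point has two of its
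sheets in distinct regions created for the push that produced this point.

\begin{lem}\label{gap}
In a roomy pair, let $\sigma\subset\partial E$ be an open arc without marks,
whose ends are marks lying over different edges. After some free moves,
$\sigma$ has exactly one corner. This is the corner $ab$ of a vertex $abcd$
whose corner $cd$ belongs to the triangle created last.
\end{lem}

\begin{proof}
The arc has a corner, since its ends lie over different edges. We use the
notation of Lemma \ref{shorten}. If $abx$ is movable then (3) holds. If not,
one of $acx$ and $bcx$ is movable. The move along it splits the first corner
of $\sigma$ into two corners joined by a side of the new triangle, and then
(3) holds.

Since $\sigma$ has no marks, every edge along which it runs from end to end is
free. This gives (1), and shows that the moves of Lemma \ref{shorten} are
free. If the corner $ac$ or $bc$ of $t$ were in $\sigma$, then following that
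sheet along $\varepsilon$ we would reach a mark that is an end of $\sigma$.
The initial end lies in the sheet $ab$, so this would be the final end,
contrary to $\varepsilon\neq\varepsilon'$. Hence (2) holds, and Lemma
\ref{shorten} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
We modify the triple $(P,\Gamma,Q)$ in two ways. We may perform a free move or
a push, and replace $Q$ as in Lemma \ref{carry}. We may also contract the
chord $\alpha$ with which $Q$ starts, keeping $Q$, provided that
$P\leq P_\alpha$. In both cases $P$ and $Q$ are replaced by descendants, and
$Q$ remains a closure of $(P,\Gamma)$. So it is enough to reach the empty
seam, for then $P=Q$.

By Lemma \ref{roomy} and a spreading we may assume that the pair is roomy and
sparse. Let $Q$ start with a chord $\alpha$ of weight $w$, in a region $E$. We
describe a round of modifications with the following properties:
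\begin{itemize}
\item it removes $\alpha$ and ends with a roomy and sparse pair;
\item it does not increase the weight of any other chord present at its start;
\item every chord it creates has weight less than $w$ at its end.
\end{itemize}
Let $N_k$ be the number of chords of weight $k$, and let $K$ be the largest
weight before the first round. Each round decreases $(N_K,\dots,N_1,N_0)$ in
the lexicographic order. Hence finitely many rounds make the seam empty.

\smallskip
{\it The case $w=0$.} One flank of $\alpha$ has no marks, and by sparseness
the ends of $\alpha$ lie on different edges. By Lemma \ref{gap} we reach the
following situation:
\begin{itemize}
\item[$(*)$] the ends of $\alpha$ lie on different edges; a flank of $\alpha$
has just one corner, the corner $ab$ of a vertex $abcd$; and the corner $cd$
of this vertex belongs to a triangle without marks.
\end{itemize}
The two moves of Lemma \ref{double} are then free. After them $\alpha$ is
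short, and cuts off the corners $ab$ of $abb'c$ and $abb'd$. The lune along
$\alpha$ with which $Q$ starts is branched, so with its bigon $cd$ the letters
$b,c,d$ are not cyclically ordered. By Lemma \ref{double}, neither are
$b',c,d$. Lemma \ref{short} gives $P\leq P_\alpha$, and we contract $\alpha$.
No push was used. So no chord was created, no weight increased, and the pair
is still roomy and sparse.

\smallskip
{\it The case $w>0$.} First spread the pair. Then $\alpha$ has a flank
$\sigma$ with $m\leq w$ marks. If $m=0$ we finish as in the previous case, so
assume $m\geq1$. Let $\varepsilon_0,\dots,\varepsilon_{m+1}$ be the edges
under the first end of $\sigma$, its $m$ marks and its last end, in this
order. Each contains one marked point and has only one sheet in $E$, so these
edges are distinct. The other two sheets of $\varepsilon_0$ lie in regions
$R_1,R_2$, and those of $\varepsilon_{m+1}$ in regions $R_3,R_4$. These four
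regions are distinct, since they were created for the pushes of the two ends
of $\alpha$.

For $i=1,\dots,m-1$ in turn, do the following. Apply Lemma \ref{gap} to the
arc of $\sigma$ between the last mark over $\varepsilon_0$ and the mark over
$\varepsilon_i$. These edges then meet at a vertex $abcd$, with
$\varepsilon_0=abc$ and $\varepsilon_i=abd$, where $cd$ is a new triangle.
Push the marked point of $\varepsilon_i$ across this vertex. The receiving
corners $ac,bc,cd$ belong to $R_1$, $R_2$ and the triangle. So $E$ gets no new
mark, and its mark over $\varepsilon_i$ either slides onto $\varepsilon_0$ or
disappears. The pair stays roomy: only $acd$ and $bcd$ can cease to be free,
the third side of the triangle stays movable, and $\varepsilon_i$ becomes
movable.

Treat the mark over $\varepsilon_m$ in the same way, but push it towards
$\varepsilon_{m+1}$. All the marks of $\sigma$ now lie over $\varepsilon_0$ or
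$\varepsilon_{m+1}$. Apply Lemma \ref{gap} to the arc between the last mark
over $\varepsilon_0$ and the first mark over $\varepsilon_{m+1}$. This brings
us to the situation $(*)$.

We check the weights at this point. The regions present at the start of the
round have received no marks, so the weights of their chords have not
increased. In every push the receiving corners belonged to three distinct
regions. Each of $R_1,R_2$ has received marks from $m$ pushes, counting the
one in the spreading. A chord in one of them therefore has at most $2(m-1)$
marks in its two flanks together, so its weight is at most $m-1<w$. Every
other new region has received marks from at most two pushes. Apart from the
ends of a given chord, such a region has at most a single mark or the two ends
of a disjoint chord. These lie in one flank, so the weight is $0$.

Now contract $\alpha$ from $(*)$ as in the previous case; that argument did
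not use sparseness. Finally, spread the pair to make it sparse again. This
increases no weight and creates only chords of weight $0<w$. The round is
complete.
\end{proof}

\begin{cor}\label{confluent}
Equivalent spines have a common descendant. Moreover, a lune does not change
the equivalence class of a spine.
\end{cor}

\begin{proof}
The second statement is Proposition \ref{absorb} for a seam with one chord.

For the first, suppose that $P'$ is obtained from $P$ by one move and that
$P\leq X$. We claim that $P'$ and $X$ have a common descendant. By Lemma
\ref{short}, a second move turns $P'$ into $P_\alpha$ for a short chord
$\alpha$; we co-orient its triangle by the total order given by the first
move. Regard $\alpha$ as a seam, so that $P_\alpha$ is a closure of
$(P,\alpha)$. Now follow the moves from $P$ to $X$. Before each move, push all
the marked points of its edge across one endpoint. The edge is not a loop, so
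it becomes free. By Lemma \ref{carry} we obtain a seam $\Gamma$ in $X$ and a
closure $Q$ of $(X,\Gamma)$ with $P'\leq P_\alpha\leq Q$. By Proposition
\ref{absorb}, $Q$ and $X$ have a common descendant. This proves the claim.

Let $Y_0,\dots,Y_n$ be a sequence of spines related by moves and inverse
moves. By induction, $Y_0$ and $Y_{n-1}$ have a common descendant $X$. If
$Y_n\leq Y_{n-1}$ then $Y_n\leq X$. Otherwise apply the claim with $P=Y_{n-1}$
and $P'=Y_n$.
\end{proof}

\medskip
{\bf Step 3.} We now change the branching. The next statement can also be
deduced from the work of Benedetti \cite{Be} once lunes have been eliminated.
We give a direct proof, which needs no bubbles or arches.

\begin{prop}\label{change}
If $\beta_1$ and $\beta_2$ are branchings of a spine $P$, then $(P,\beta_1)$
and $(P,\beta_2)$ are equivalent.
\end{prop}

\begin{proof}
Let $D$ be the set of regions on which the branchings differ. An edge is
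{\it neutral} if none of its sheets lies in a region of $D$. A move or a lune
is {\it common} if it is branched for both branchings, with the same
co-orientation of the new region. By Corollary \ref{confluent} we may perform
common moves and lunes at will.

We first create a neutral edge. Take a small chord in a sheet $ab$ that joins
two nearby points of one edge. In the notation for lunes, the sheets $ad,bd$
continue $ac,bc$. So both co-orientations of the bigon are allowed, and the
lune can be made common. After one such lune there is a region outside $D$.
Perform a second one at an edge $abc$ whose sheet $ac$ lies outside $D$. The
new edge $acd$ is neutral.

We now induct on $|D|$, among spines that have a neutral edge. Assume
$D\neq\emptyset$. We shall use common lunes in regions outside $D$, and common
moves along edges that are not neutral. These preserve both $|D|$ and the
existence of a neutral edge.

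\smallskip
{\it Reaching a region of $D$.} Let $ayz$ be a neutral edge with greatest
letter $z$. Since $P$ is connected, there are distinct regions
$E_0,\dots,E_k$ such that $E_0$ contains the sheet $ay$, consecutive regions
meet along an edge, and only $E_k$ is in $D$. Take a chord in $E_0$ from $ayz$
to an edge $aby$ with a sheet in $E_1$. Exchanging $a$ and $y$ if necessary,
we may assume that this sheet is $ab$. The lune along the chord, with $b<z$,
is common. It creates an edge $abz$ whose greatest letter is $z$ for both
branchings. If $k>1$ this edge is neutral, and we repeat the construction with
$E_1,\dots,E_k$.

The last lune gives an edge $\varepsilon=abz$ whose sheet $ab$ lies in a
region $E\in D$, and whose sheets $az,bz$ lie outside $D$. At its endpoint
$t=abyz$, the letter $z$ is greatest for both branchings. The edge $aby$ at
$t$ is not a loop. Indeed, $abz$ and $byz$ lead to the other vertex of the
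lune, and $ayz$ is neutral while $aby$ is not.

\smallskip
{\it Shrinking $E$.} Let $\sigma$ be $\partial E$ minus a point over the
interior of $\varepsilon$, oriented so that its first corner is at $t$. By the
previous paragraph, Lemma \ref{shorten} applies with $c=z$. In each of its
moves we make $z$ the greatest of the five letters. The move is then common,
and $z$ is again greatest at the new vertex $t$.

At the end $E$ has a single corner, at $t=abxz$, and the corner $xz$ belongs
to a triangle. The half-edges $abx$ and $abz$ are the two ends of the loop
$\varepsilon$. Hence $a,b<x<z$ for both branchings. Since $E$ touches no edge
other than $\varepsilon$, reversing $E$ in $\beta_1$ gives a branching
$\beta_1'$. By induction $(P,\beta_1')$ is equivalent to $(P,\beta_2)$. It
remains to compare $\beta_1$ with $\beta_1'$.

\smallskip
{\it Reversing $E$.} We perform three moves that are common for $\beta_1$ and
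$\beta_1'$. The first two are those of Lemma \ref{double}, with $(c,d)=(x,z)$.
The first does not touch $E$, so it can be made common. In the second we
declare $b<b'$ if $a<b'$, and $b'<b$ otherwise. Then $a,b,b'$ are not
cyclically ordered for either co-orientation of $E$, and all three are smaller
than $x$ and $z$. So this move is common too. The third move is along $bb'z$,
which joins $abb'z$ to $bb'xz$. We co-orient its triangle by $a<x$.

Now $E$ is a triangle. Its vertices are the vertex $abb'x$ created by the
second move, and the vertices $abb'x$ and $abxz$ created by the third. Remove
$E$ by an inverse move. Two sheets of the edge so created are the sheets $b'x$
of the first two vertices, and both point away from the chamber $b'$. So the
inverse move is branched for both $\beta_1$ and $\beta_1'$. It deletes the
only region on which they differ, and hence they are equivalent.
\end{proof}

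\medskip
{\bf Step 4.} We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
The unbranched statement follows from Theorem \ref{MP} and the unbranched
version of Corollary \ref{confluent}.

Let $P_1$ and $P_2$ be branched, and let $P$ be a common descendant of the
underlying unbranched spines. Every positive move can be made branched, so $P$
has branchings $\beta_1,\beta_2$ with $P_i\leq(P,\beta_i)$. By Proposition
\ref{change}, $P_1$ and $P_2$ are equivalent as branched spines. By the
branched version of Corollary \ref{confluent}, they have a common branched
descendant.
\end{proof}

\begin{rem}
One branched lune turns a branched spine with one vertex into a spine with
three. So Theorem \ref{main} contains the connectivity theorems of
\cite[Theorem 3.1]{Co} and \cite{Be} for branched spines, including the case
of one vertex.
\end{rem}

A triangulation with $k$ internal vertices is dual to a spine of the manifold
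with $k$ open balls removed. The unbranched case of Theorem \ref{main}
therefore gives the statement conjectured in \cite{BH}.

\begin{cor}
Consider two triangulations of a closed connected $3$-manifold, or two ideal
triangulations of a compact connected $3$-manifold with boundary. Suppose that
each has at least two tetrahedra and that they have the same number of
internal vertices. Then one is obtained from the other by a sequence of
$2\to3$-moves followed by a sequence of $3\to2$-moves.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Am}\textsc{G.~Amendola}, ``A calculus for ideal triangulations of
three-manifolds with embedded arcs'', Math. Nachr. 278 (2005), 975--994.

\bibitem{Be}\textsc{R.~Benedetti}, ``Ideal triangulations of $3$-manifolds up
to decorated transit equivalences'', arXiv:1903.12540.

\bibitem{BP}\textsc{R.~Benedetti, C.~Petronio}, ``Branched Standard Spines of
$3$-manifolds'', Lecture Notes in Math. 1653, Springer-Verlag, 1997.

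\bibitem{BH}\textsc{B.~A.~Burton, A.~He}, ``Connecting $3$-manifold
triangulations with unimodal sequences of elementary moves'',
arXiv:2012.02398.

\bibitem{Co}\textsc{F.~Costantino}, ``A calculus for branched spines of
$3$-manifolds'', arXiv:math/0403014.

\bibitem{GKS}\textsc{S.~Garoufalidis, R.~Kashaev, S.~Suzuki}, ``Combinatorial
description of closed $3$-manifolds via ordered ideal triangulations'',
arXiv:2605.29443.

\bibitem{Mak}\textsc{A.~Yu.~Makovetskii}, ``Transformations of special spines
and special polyhedra'', Math. Notes 65 (1999), 295--301.

\bibitem{Ma}\textsc{S.~V.~Matveev}, ``Transformations of special spines and
the Zeeman conjecture'', Math. USSR-Izv. 31 (1988), 423--434.

\bibitem{MST}\textsc{K.~Muramatsu, S.~Suzuki, K.~Taguchi}, ``On
Matveev--Piergallini moves for branched spines'', arXiv:2405.18743.

\bibitem{Pi}\textsc{R.~Piergallini}, ``Standard moves for standard polyhedra
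and spines'', Rend. Circ. Mat. Palermo (2) Suppl. 18 (1988), 391--414.

\bibitem{RST}\textsc{J.~H.~Rubinstein, H.~Segerman, S.~Tillmann},
``Traversing three-manifold triangulations and spines'', Enseign. Math. 65
(2019), 155--206.

\end{thebibliography}
\end{document}
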